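\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}

\begin{document}

\title{The sharp second term of the Ramsey number of a complete multipartite poset versus a large Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R(P,Q_n)$ be the least $N$ such that every blue-red coloring of the subsets of $[N]=\{1,2,\ldots,N\}$ contains a blue induced copy of the poset $P$ or a red induced copy of the Boolean lattice $Q_n$. Let $K$ be a fixed complete $\ell$-partite poset other than a chain. Results of Axenovich and Winter and of Winter place $R(K,Q_n)-n$ between $\frac{1}{15}\cdot\frac{n}{\log_2 n}$ and $(2\ell+o(1))\frac{n}{\log_2 n}$.

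We prove that $R(K,Q_n)=n+(\log_2\ell+o(1))\frac{n}{\log_2 n}$ whenever every layer of $K$, except possibly one of the two outer layers, has at least two elements. For the remaining complete multipartite posets we determine the coefficient of $\frac{n}{\log_2 n}$ to within an additive error of $1$. For the diamond, our upper bound lowers the coefficient from $2$ to $\log_2 3$.
\end{abstract}

\section{Introduction}

We write $Q_N$ for the family $2^{[N]}$ of all subsets of $[N]=\{1,2,\ldots,N\}$, ordered by inclusion. A \emph{copy} of a poset $P$ in a poset $Q$ is the image of an injection $f\colon P\to Q$ for which $f(x)\le f(y)$ holds exactly when $x\le y$. Thus all copies in this paper are induced. The \emph{poset Ramsey number} $R(P,Q)$, introduced by Axenovich and Walzer \cite{AxWa}, is the least $N$ such that every coloring of $Q_N$ with blue and red has a blue copy of $P$ or a red copy of $Q$. Logarithms have base $2$. In asymptotic statements $P$ is fixed and $n\to\infty$.

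The \emph{ordinal sum} $P_1\oplus\cdots\oplus P_\ell$ is obtained from disjoint posets $P_1,\ldots,P_\ell$ by placing all of $P_i$ below all of $P_j$ whenever $i<j$. If $P_i$ is an antichain of size $t_i$ for every $i$, we get the \emph{complete $\ell$-partite poset} $K_{t_1,\ldots,t_\ell}$, and the $P_i$ are its \emph{layers}. Examples are $\Lambda=K_{2,1}$, $V=K_{1,2}$, the butterfly $K_{2,2}$ and the diamond $Q_2=K_{1,2,1}$.

Much of the work on poset Ramsey numbers concerns $R(P,Q_n)$ for a fixed $P$. For the diamond, Axenovich and Walzer \cite{AxWa} proved the upper bound $2n+2$, and Lu and Thompson \cite{LT} reduced it to $\frac53n+2$. Gr\'osz, Methuku and Tompkins \cite{GMT} then obtained
\begin{equation}\label{eq:GMT}
R(Q_2,Q_n)\le n+(2+o(1))\frac{n}{\log n}.
\end{equation}
Axenovich and Winter showed that a second term of this order is unavoidable, unless $P$ is a disjoint union of mutually incomparable chains.

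\begin{theorem}[Axenovich, Winter \cite{AxWi}]\label{thm:AW}
If $P$ contains a copy of $\Lambda$ or $V$, then for all large $n$,
\[
R(P,Q_n)\ge n+\frac{1}{15}\cdot\frac{n}{\log n}.
\]
For every other poset $P$ we have $R(P,Q_n)=n+O(1)$.
\end{theorem}

Winter extended the upper bound to all complete multipartite posets.

\begin{theorem}[Winter \cite{W}]\label{thm:W}
For all fixed positive integers $t_1,\ldots,t_\ell$,
\[
R(K_{t_1,\ldots,t_\ell},Q_n)\le n+(2\ell+o(1))\frac{n}{\log n}.
\]
\end{theorem}

These theorems leave open the coefficient of $\frac{n}{\log n}$, and even whether it depends on $\ell$. Our main result determines it.

\begin{theorem}\label{thm:main}
Let $\ell\ge2$, and let $t_1,\ldots,t_\ell$ be positive integers with $t_2,\ldots,t_{\ell-1}\ge2$ and $\max\{t_1,t_\ell\}\ge2$. Then
\[
R(K_{t_1,\ldots,t_\ell},Q_n)=n+(\log\ell+o(1))\frac{n}{\log n}.
\]
\end{theorem}

Theorem \ref{thm:main} is the combination of the next two bounds, each of which applies to a larger class of posets.

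\begin{theorem}\label{thm:upper}
Let $\ell\ge2$ and $P=P_1\oplus\cdots\oplus P_\ell$, where each $P_i$ is a nonempty disjoint union of mutually incomparable chains. Then
\[
R(P,Q_n)\le n+(\log\ell+o(1))\frac{n}{\log n}.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\ell\ge2$, and suppose that $P$ contains a copy of the complete $\ell$-partite poset $K_{2,\ldots,2,1}$ or of its dual $K_{1,2,\ldots,2}$. Then
\[
R(P,Q_n)\ge n+(\log\ell-o(1))\frac{n}{\log n}.
\]
\end{theorem}

In particular, the formula of Theorem \ref{thm:main} remains true if the elements of the poset are replaced by chains of any fixed lengths.

When there are more one-element layers, the two bounds still differ very little. Let $K$ be a complete multipartite poset other than a chain. Let $\ell^*$ be its number of layers, where every maximal run of consecutive one-element layers is counted only once.

\begin{corollary}\label{cor:all}
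With this notation,
\[
n+\left(\log\ceil{\ell^*/2}-o(1)\right)\frac{n}{\log n}\le R(K,Q_n)\le n+(\log\ell^*+o(1))\frac{n}{\log n}.
\]
\end{corollary}

The two coefficients differ by at most $1$. We do not close this remaining gap. The smallest unresolved case is the diamond, for which Theorems \ref{thm:upper} and \ref{thm:lower} put the coefficient between $1$ and $\log3=1.58\ldots$, improving both \eqref{eq:GMT} and Theorem \ref{thm:AW}.

\medskip

The rest of the paper has two parts. In Section \ref{sec:upper} we cover each blue chain by at most $\ell$ intervals and deduce Theorem \ref{thm:upper}. In Section \ref{sec:lower} we construct a coloring by sweeping back and forth through a row of small blocks. This gives Theorem \ref{thm:lower}, and then Theorem \ref{thm:main} and Corollary \ref{cor:all}.

\section{Chains of intervals and the proof of Theorem \ref{thm:upper}}\label{sec:upper}

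Let $N=n+k$, and fix a partition $[N]=X\cup Y$ with $\abs X=n$ and $\abs Y=k$. For an ordering $\pi=(y_1,\ldots,y_k)$ of $Y$, put $Y_j^\pi=\{y_1,\ldots,y_j\}$. Following \cite{GMT} and \cite{W}, we attach a blue chain to each ordering and then count the orderings. The chains come from the Chain Lemma of \cite{GMT,AxWi}, whose short proof we recall.

\begin{lemma}[\cite{GMT,AxWi}]\label{lem:chain}
Suppose that a coloring of $Q_N$ has no red copy of $Q_n$. Then for every ordering $\pi$ of $Y$ there are blue sets $Z_0^\pi\subset Z_1^\pi\subset\cdots\subset Z_k^\pi$ with $Z_j^\pi\cap Y=Y_j^\pi$.
\end{lemma}

\begin{proof}
We define $f(A)$ for $A\subseteq X$ by induction on $\abs A$. Let $f^-(A)$ be the largest value of $f$ on the proper subsets of $A$, with $f^-(\emptyset)=0$. Let $f(A)$ be the least $j$ with $f^-(A)\le j\le k$ for which $A\cup Y_j^\pi$ is red, or $k+1$ if there is no such $j$. The function $f$ is monotone. If $f(X)\le k$, then the sets $A\cup Y^\pi_{f(A)}$ form a red copy of $Q_n$. Hence $f(X)=k+1$.

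The set $A\cup Y_j^\pi$ is blue whenever $f^-(A)\le j<f(A)$. By induction on $\abs A$, it follows that for every $A$ there are $X_0\subseteq\cdots\subseteq X_{f(A)-1}\subseteq A$ such that all the sets $X_j\cup Y_j^\pi$ are blue. Taking $A=X$ proves the lemma.
\end{proof}

For the rest of this section, let $P=P_1\oplus\cdots\oplus P_\ell$ be as in Theorem \ref{thm:upper}, let $p=\abs P$, and fix a coloring with no blue $P$ and no red $Q_n$. We use the notation $(I,J]=\{Z: I\subsetneq Z\subseteq J\}$.

For each $\pi$, fix a chain as in Lemma \ref{lem:chain} and extend it to a maximal chain of $Q_N$. We cut this maximal chain as follows. Start with $I_0=\emptyset$. Given $I_{i-1}$, let $I_i$ be the first set of the maximal chain for which $(I_{i-1},I_i]$ contains a blue copy of $P_i$, and let $J_i$ be the set just before $I_i$. If no such set exists, put $J_i=[N]$ and $m=i$, and stop.

The process stops with $m\le\ell$, since otherwise the copies of $P_1,\ldots,P_\ell$ would together form a blue $P$. By construction,
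\begin{equation}\label{eq:free}
(I_{i-1},J_i]\text{ contains no blue copy of }P_i\qquad(1\le i\le m).
\end{equation}
We call $(I_0,J_1,I_1,\ldots,I_{m-1},J_m)$ the \emph{signature} of $\pi$. The cuts need not be blue sets. This allows $J_i$ and $I_i$ to differ in just one element, which keeps the number of signatures small.

\begin{lemma}\label{lem:signatures}
There are at most $\ell^{N+1}N^{\ell}$ signatures.
\end{lemma}

\begin{proof}
Fix $m\le\ell$. The sets $I_1\subset\cdots\subset I_{m-1}$ are specified by recording, for each element of $[N]$, the first of them that contains it, or that none does. This gives at most $m^N$ choices. For $i<m$ there are then at most $N$ choices for $J_i$. Now sum over $m$.
\end{proof}

Next we show that the signature nearly determines the ordering.

\begin{lemma}\label{lem:fibre}
There is a constant $C=C(P)$ such that, for large $k$, at most $(C\log k)^k$ orderings of $Y$ have any given signature.
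\end{lemma}

\begin{proof}
Fix a signature and let $\Pi$ be the set of orderings that have it. Put $u_i=\abs{I_i\cap Y}$ for $0\le i<m$. Call an integer $j$ with $1\le j\le k-p$ \emph{regular} if none of the numbers $u_i$ lies in $[j,j+p]$. We claim that for regular $j$,
\begin{equation}\label{eq:prefix}
\abs{\{Y_j^\pi:\pi\in\Pi\}}\le p(k+1)^{2p}.
\end{equation}

Let $i\le m$ be the largest index with $u_{i-1}<j$, and let $\pi\in\Pi$. The sets of the signature and the blue chain of $\pi$ lie on one maximal chain, so $I_{i-1}\subsetneq Z_j^\pi$. If $i<m$, then $u_i>j+p$, so $Z_{j+p}^\pi\subsetneq I_i$ and therefore $Z^\pi_{j+p}\subseteq J_i$. If $i=m$, the last inclusion is trivial. Thus the segment $Z_j^\pi,\ldots,Z_{j+p}^\pi$ lies in $(I_{i-1},J_i]$, where $i$ does not depend on $\pi$.

Call two $j$-element sets $M,M'\subseteq Y$ \emph{distant} if $\abs{M\setminus M'}>p$. This relation is symmetric. If $Y_j^\pi$ and $Y_j^{\sigma}$ are distant, then $Y_j^\pi\not\subseteq Y_{j+p}^{\sigma}$ and $Y_j^{\sigma}\not\subseteq Y_{j+p}^{\pi}$. Hence every set in the segment of $\pi$ is incomparable with every set in the segment of $\sigma$. So $p$ pairwise distant sets $Y_j^\pi$ would give $p$ mutually incomparable blue chains of size $p+1$ in $(I_{i-1},J_i]$. These contain a copy of $P_i$, contrary to \eqref{eq:free}.

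A maximal collection of pairwise distant sets $Y_j^\pi$ therefore has fewer than $p$ members. Every $Y_j^\pi$ arises from one of them by deleting at most $p$ elements and adding at most $p$ elements. This proves \eqref{eq:prefix}.

Let $L=\ceil{\log k}$, which exceeds $p$ for large $k$. Among the positive multiples of $L$ up to $k-p$, at most $\ell$ are not regular, because each $u_i$ spoils at most one. The regular multiples thus cut the positions $1,\ldots,k$ into runs of length at most $(\ell+2)L$. An ordering $\pi\in\Pi$ is determined by the sets $Y_j^\pi$ at the regular multiples $j$, together with the place of each element within its run. Consequently
\[
\abs\Pi\le\left(p(k+1)^{2p}\right)^{k/L}\left((\ell+2)L\right)^k\le(C\log k)^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix $\varepsilon>0$ and let $k=\ceil{(1+\varepsilon)n\log\ell/\log n}$. Suppose that $Q_{N}$, where $N=n+k$, has a coloring with no blue $P$ and no red $Q_n$. Lemmas \ref{lem:signatures} and \ref{lem:fibre} give
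\[
(k/e)^k\le k!\le \ell^{N+1}N^\ell(C\log k)^k.
\]
The logarithm of the left-hand side is $(1+\varepsilon-o(1))n\log\ell$, and that of the right-hand side is $(1+o(1))n\log\ell$. This is impossible for large $n$, so $R(P,Q_n)\le n+k$.
\end{proof}

\section{Alternating sweeps and the proof of Theorem \ref{thm:lower}}\label{sec:lower}

The outline of the construction is that of Axenovich and Winter \cite{AxWi}. For every $k$-element set $Y$ we build a blue family indexed by the sequences of distinct elements of $Y$, and we keep the families of different sets $Y$ incomparable. What is new is the way the sequences are recorded. We pass $\ell-1$ times over the same coordinates, reversing direction after each pass. Because of these reversals, each turn can account for only one two-element layer of a blue $K_{2,\ldots,2,1}$.

Fix $\ell\ge2$ and $0<\varepsilon<1$, and put
\[
r=\ell-1,\qquad k=\floor{(1-\varepsilon)\frac{n\log\ell}{\log n}},\qquad N=n+k,\qquad h=\ceil{\frac{n}{\sqrt{\log n}}}.
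\]
We assume throughout that $n$ is large. For a positive integer $g$ and $1\le i\le r$, let $d_i=\binom{(\ell-i+1)g}{g}\ge 2$. The product $d_1\cdots d_r=(\ell g)!/(g!)^\ell$ is the largest of at most $(\ell g+1)^\ell$ multinomial coefficients whose sum is $\ell^{\ell g}$. We can therefore fix a constant $g$ with
\begin{equation}\label{eq:g}
\sum_{i=1}^r\log d_i\ge\left(1-\frac\varepsilon2\right)\ell g\log\ell.
\end{equation}
Define
\[
q=\floor{\frac{n-h-rk}{\ell g}},\qquad b_i=\ceil{\frac{\log(k\log^2k)}{\log d_i}},\qquad k_i=\floor{\frac q{b_i}},\qquad T_i=k_1+\cdots+k_i,
\]
and $T_0=0$. We have $q=(1-o(1))n/(\ell g)$ and $b_i=(1+o(1))\log n/\log d_i$. So \eqref{eq:g} gives
\begin{equation}\label{eq:enough}
T_r\ge\left(1-\frac\varepsilon2-o(1)\right)\frac{n\log\ell}{\log n}\ge k.
\end{equation}

We need two simple random constructions. The first will separate the families of different sets $Y$.

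\begin{lemma}\label{lem:tags}
One can assign a set $c(Y)\subseteq[h]$ to every $k$-element set $Y\subseteq[N]$ so that $\abs{c(Y)\setminus c(Y')}>2k$ whenever $Y\ne Y'$.
\end{lemma}

\begin{proof}
Choose the sets independently and uniformly. For $Y\ne Y'$, the size of $c(Y)\setminus c(Y')$ is binomial with mean $h/4$. By Chernoff's bound, it is at most $h/8$ with probability at most $e^{-h/32}$. Since $2k\le h/8$ and $\log\binom Nk=O(k\log\log n)=o(h)$, a union bound finishes the proof.
\end{proof}

Now fix a $k$-element set $Y$. Inside $[N]\setminus(Y\cup[h])$, which has at least $n-h$ elements, choose pairwise disjoint \emph{blocks} $B_1,\ldots,B_q$ of size $\ell g$ and \emph{registers} $R_1,\ldots,R_{r-1}$ of size $k$. Fix bijections $\rho_i\colon Y\to R_i$. If $G$ is a union of blocks, an \emph{$i$-state} of $G$ is a subset of $G$ with exactly $ig$ elements in each of these blocks.

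\begin{lemma}\label{lem:labels}
Let $1\le i\le r$, and let $G$ be a union of $b$ blocks, where $b_i\le b<2b_i$. There is a map $\lambda$ from the $i$-states of $G$ to $Y$ with the following property. For every $(i-1)$-state $S$ of $G$ and every $y\in Y$, some $i$-state $S'\supset S$ has $\lambda(S')=y$.
\end{lemma}

\begin{proof}
Choose the values of $\lambda$ independently and uniformly. Each $(i-1)$-state lies in exactly $d_i^{\,b}\ge k\log^2k$ of the $i$-states. So a given pair $(S,y)$ fails with probability at most $e^{-\log^2k}$. The number of pairs is at most $2^{\ell gb}k=k^{O(1)}$.
\end{proof}

The construction proceeds in \emph{steps}, and steps $T_{i-1}+1,\ldots,T_i$ form the $i$-th \emph{sweep}. For this sweep, divide $B_1,\ldots,B_q$ into $k_i$ groups of consecutive blocks, each with at least $b_i$ and fewer than $2b_i$ blocks. Assign the groups to the steps of the sweep from left to right if $i$ is odd, and from right to left if $i$ is even. Let $G_\tau$ be the union of the group assigned to step $\tau$, and let $\lambda_\tau$ be a map on its $i$-states given by Lemma \ref{lem:labels}.

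Write $s_i(B)$ for the step of the $i$-th sweep whose group includes the block $B$. Since consecutive sweeps run in opposite directions,
\begin{equation}\label{eq:reverse}
s_i(B)<s_i(B')\quad\text{implies}\quad s_{i+1}(B)\ge s_{i+1}(B')\qquad(1\le i<r).
\end{equation}

A \emph{word} is a sequence of distinct elements of $Y$, called its letters. We define a set $Z(w)$ for every word $w$. The empty word gets the set $c(Y)\setminus Y$. Suppose that the word $wy$ has length $\tau$. By \eqref{eq:enough}, step $\tau$ belongs to some sweep, say the $i$-th. We obtain $Z(wy)$ from $Z(w)$ as follows.
\begin{enumerate}
\item Add the element $y$.
\item Enlarge the $(i-1)$-state $Z(w)\cap G_\tau$ to an $i$-state $S'$ of $G_\tau$ with $\lambda_\tau(S')=y$.
\item If $i\ge2$ and $\tau=T_{i-1}+1$, also add the images under $\rho_{i-1}$ of all letters of $w$.
\end{enumerate}
The second operation is well defined because each block is enlarged exactly once per sweep. Let $\F_Y$ be the family of all the sets $Z(w)$.

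Note that $Z(w)\cap Y$ is the set of letters of $w$. We call $t(Z)=\abs{Z\cap Y}$ the \emph{time} of $Z\in\F_Y$, and we say that $Z$ belongs to the $i$-th sweep if $T_{i-1}<t(Z)\le T_i$. The unique set of time $0$ is contained in all the others. For every block $B$, the size of $Z\cap B$ is a multiple of $g$ not exceeding $rg$, and
\begin{equation}\label{eq:weight}
\abs{Z\cap B}\ge ig\quad\text{if and only if}\quad t(Z)\ge s_i(B)\qquad(1\le i\le r).
\end{equation}
If $Z$ belongs to the $i$-th sweep, then $\abs{Z\cap R_j}=T_j$ for $j<i$, and $Z\cap R_j=\emptyset$ for $j\ge i$. Moreover,
\begin{equation}\label{eq:read}
Z\cap Y=\rho_{i-1}^{-1}(Z\cap R_{i-1})\cup\{\lambda_\tau(Z\cap G_\tau):T_{i-1}<\tau\le t(Z)\},
\end{equation}
where the first term on the right is omitted for $i=1$.

The next lemma restricts the ways in which two sets with a common upper bound can be incomparable.

\begin{lemma}\label{lem:witness}
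Let $Z,Z'\in\F_Y$ be incomparable sets that belong to the same sweep and are both contained in some $U\in\F_Y$. Then $Z\cap B$ and $Z'\cap B$ are incomparable for some block $B$.
\end{lemma}

\begin{proof}
Suppose not. Let the sweep be the $i$-th, and assume that $t(Z)\le t(Z')$. By \eqref{eq:weight}, we have $Z\cap B\subseteq Z'\cap B$ for every block $B$.

For $j<i$, each of $Z$, $Z'$ and $U$ has exactly $T_j$ elements in $R_j$. Hence $Z\cap R_j=U\cap R_j=Z'\cap R_j$. Both $Z$ and $Z'$ are disjoint from the other registers.

For $T_{i-1}<\tau\le t(Z)$, the sets $Z\cap G_\tau\subseteq Z'\cap G_\tau$ are both $i$-states, so they are equal. Now \eqref{eq:read} shows that $Z\cap Y\subseteq Z'\cap Y$.

Outside $Y$, the blocks and the registers, both sets equal $c(Y)\setminus Y$. Thus $Z\subseteq Z'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:Kfree}
The family $\F_Y$ contains no copy of the complete $\ell$-partite poset $K_{2,\ldots,2,1}$.
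\end{lemma}

\begin{proof}
Suppose that it contains one. We will give each of its $r$ two-element layers an index $i\in\{1,\ldots,r-1\}$ and a pair of integers $(u,v)$ such that
\begin{enumerate}
\item[(a)] some member of the layer has time at least $u$, and all members of lower layers have time less than $u$;
\item[(b)] some member of the layer has time less than $v$, and all members of higher layers have time at least $v$.
\end{enumerate}
Let the layer be $\{Z,Z'\}$ with $t(Z)\le t(Z')$. The two sets are incomparable, so $t(Z)\ge1$.

Suppose first that $Z$ and $Z'$ belong to different sweeps. Let $i$ be the number of the sweep of $Z$, so that $i\le r-1$ and $t(Z)\le T_i<t(Z')$. Put $u=v=T_i+1$. Time is monotone under inclusion, so (a) and (b) hold. We call such a layer \emph{split}.

Otherwise, we apply Lemma \ref{lem:witness} with $U$ the top element of the copy. It gives a block $B$ on which $Z$ and $Z'$ are incomparable. Write $\abs{Z\cap B}=ig$, where $i\ge1$. Every member of a lower layer meets $B$ in a proper subset of $Z\cap B$, and every member of a higher layer meets $B$ in a proper superset of $Z\cap B$. Since a higher layer exists, $i\le r-1$. Put $u=s_i(B)$ and $v=s_{i+1}(B)$. By \eqref{eq:weight}, we have $u\le t(Z)<v$, and (a) and (b) hold.

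In both cases $u\le T_i+1\le v$. There are $r$ layers and only $r-1$ indices, so two layers receive the same index $i$. (For $r=1$ the existence of an index is already a contradiction.) Let $(u,v)$ be the pair of the lower of these two layers and $(u',v')$ that of the higher. By (a), some member of the lower layer has time at least $u$ and less than $u'$. By (b), some member of the higher layer has time at least $v$ and less than $v'$. Therefore
\[
u<u'\le T_i+1\le v<v'.
\]
In particular, neither layer is split. Their blocks $B$ and $B'$ then satisfy $s_i(B)<s_i(B')$ and $s_{i+1}(B)<s_{i+1}(B')$, which contradicts \eqref{eq:reverse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Complementing all sets reverses inclusion, and $Q_n$ is isomorphic to its dual. So it is enough to treat the complete $\ell$-partite poset $P=K_{2,\ldots,2,1}$. Color a subset of $[N]$ blue if it lies in $\F_Y$ for some $k$-element set $Y$, and red otherwise.

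We first check that there is no blue $P$. If $Y\ne Y'$, then by Lemma \ref{lem:tags} the set $c(Y)\setminus(c(Y')\cup Y\cup Y')$ is nonempty. Its elements lie in every member of $\F_Y$ and in no member of $\F_{Y'}$. Hence sets from different families are incomparable. As $P$ has a greatest element, a blue copy of $P$ would lie in a single family $\F_Y$, which Lemma \ref{lem:Kfree} rules out.

Now suppose that $f\colon Q_n\to Q_N$ gives a red copy of $Q_n$. As in \cite{AxWa}, choose $x_j\in f(\{j\})\setminus f([n]\setminus\{j\})$ for each $j\in[n]$. Then $x_j\in f(A)$ if and only if $j\in A$, and in particular the $x_j$ are distinct. Put $X=\{x_1,\ldots,x_n\}$ and $Y=[N]\setminus X$, so that $\abs Y=k$. The red copy consists of the sets $A\cup\varphi(A)$ with $A\subseteq X$, for some monotone map $\varphi\colon2^X\to2^Y$.

Take a longest word $w$ over $Y$ that satisfies
\[
Z(w)\cap Y\subseteq\varphi(Z(w)\cap X).
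\]
Such a word exists, because the empty word has this property. Equality cannot hold, since it would put the blue set $Z(w)$ in the red copy. So some $y\in\varphi(Z(w)\cap X)$ is not a letter of $w$. By monotonicity of $\varphi$,
\[
Z(wy)\cap Y\subseteq\varphi(Z(w)\cap X)\subseteq\varphi(Z(wy)\cap X),
\]
contrary to the choice of $w$.

Thus $R(P,Q_n)>n+k$ for all large $n$. Since $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

It remains to put the two bounds together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
An antichain is a disjoint union of one-element chains, so Theorem \ref{thm:upper} gives the upper bound. The poset contains the complete $\ell$-partite poset $K_{2,\ldots,2,1}$ if $t_1\ge2$, and its dual if $t_\ell\ge2$. So Theorem \ref{thm:lower} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Merge every maximal run of one-element layers into a chain. This writes $K$ as an ordinal sum of $\ell^*$ posets, each a chain or an antichain of size at least $2$, with no two chains adjacent. If $\ell^*=1$, then $K$ is an antichain and the upper bound follows from Theorem \ref{thm:AW}. Otherwise it follows from Theorem \ref{thm:upper}.

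For $\ell^*\le2$ the lower bound follows from the trivial inequality $R(K,Q_n)\ge n$. For $\ell^*\ge3$, at least $\floor{(\ell^*-1)/2}$ of the first $\ell^*-1$ summands are antichains of size at least $2$. Take two elements from each of $\floor{(\ell^*-1)/2}$ such summands and one element from the last summand. They form a copy of $K_{2,\ldots,2,1}$ with $\ceil{\ell^*/2}$ layers, and Theorem \ref{thm:lower} applies.
\end{proof}

\end{document}
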